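\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{H}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\bar{tr}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\psdle}{\preccurlyeq}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\bm{A}}
\newcommand{\mB}{\bm{B}}
\newcommand{\mF}{\bm{F}}
\newcommand{\mG}{\bm{G}}
\newcommand{\mH}{\bm{H}}
\newcommand{\mV}{\bm{V}}
\newcommand{\mW}{\bm{W}}
\newcommand{\mX}{\bm{X}}

\title{Matrix Efron--Stein Inequalities by Repeated Averaging}
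\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives short proofs of the polynomial and exponential matrix
Efron--Stein inequalities of Paulin, Mackey, and Tropp. The polynomial
constant is unchanged, and the exponential constant is slightly smaller.
Each proof averages the random matrix over one coordinate at a time and sums
a geometric series.
\end{abstract}

\section{Introduction}

An Efron--Stein inequality bounds the fluctuations of a function of independent
random variables by the effect of resampling a single input. For real-valued
functions, Boucheron et al.~\cite{BLM03,BBLM05} obtained exponential and
polynomial moment bounds of this type. Paulin, Mackey, and Tropp~\cite{PMT16}
proved the matrix counterparts, which have since become a tool for studying
nonlinear models such as polynomial random matrices~\cite{RT22}.

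The original proof builds a Stein kernel from two coupled Markov chains.
Huang and Tropp~\cite{HT21} later derived the same inequalities from a matrix
Bakry--\'Emery criterion, and theirs is the simplest earlier proof that we know.
Both arguments depend on a mean value trace inequality for three matrices.
In the exponential case, both go on to apply an entropy inequality and to solve
a differential inequality.

We show that these steps can be dropped. The results are stated as
Theorems~\ref{thm:poly} and~\ref{thm:exp}. Their proofs occupy
Sections~\ref{sec:avg}--\ref{sec:exp} and a short appendix, and they assume only
the textbook facts in Section~\ref{sec:prelim}.

\begin{rem}[Prior Work]
Two entropy-based approaches have appeared recently. Gao, Junge, Xu, and
Zhang~\cite{GJXZ26} deduce noncommutative moment bounds of the same order, with a
larger constant, from a modified logarithmic Sobolev inequality.
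Ercan~\cite{Erc26} uses such an inequality to bound exponential moments when the
variance proxy has a deterministic or an affine upper bound.
Section~\ref{sec:comp} lists the ideas that we borrow from earlier papers.
\end{rem}

\subsection{Technical Approach}

Let $T$ be the operator that integrates out one of the $n$ inputs, chosen
uniformly at random. The iterates $\mX, T\mX, T^2\mX, \dots$ of a centered random
matrix tend to zero, and each step shrinks the variance proxy by the factor
$1-1/n$.

To estimate a moment $\E\tr[\mX g(\mX)]$, the earlier proofs expand the first
factor along this sequence, or its continuous-time version, and leave $g(\mX)$
fixed. They must then compare the increments of two different random matrices,
$T^k\mX$ and $\mX$. That is why three matrices enter the trace inequality.

We ask instead how much of the moment is lost in a single step. This question
involves only the current iterate $\mF$ and its variance proxy $\mV(\mF)$.
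In the notation of Section~\ref{sec:prelim}, the answers are
\[
\norm{\mF}_{2p}^2 \le \norm{T\mF}_{2p}^2 + \frac{2(2p-1)}{n}\norm{\mV(\mF)}_p
\qquad\text{and}\qquad
\E\tr \e^{\mF} \le \E\tr \e^{T\mF + \mV(\mF)/n}.
\]
Iterating these two bounds gives the two theorems.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Matrices and Trace Functions}

The space of $d\times d$ Hermitian matrices is $\Sym$, with semidefinite order
$\psdle$, operator norm $\norm{\cdot}$, Schatten norms $\norm{\cdot}_{S_q}$, and
normalized trace $\ntr = d^{-1}\tr$. Scalar functions act on $\Sym$ through the
spectral theorem.

If $f$ is convex on an interval, then $\mA\mapsto\tr f(\mA)$ is convex on the
matrices with spectrum in that interval. If $f$ is nondecreasing, then this map
is monotone for $\psdle$. See~\cite{Petz94} or~\cite{Car10}. In particular, the
trace exponential lies above its tangent planes:
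\begin{equation}\label{eq:tangent}
\tr \e^{\mB} \ge \tr \e^{\mA} + \tr[(\mB-\mA)\,\e^{\mA}]
\quad\text{for $\mA,\mB\in\Sym$.}
\end{equation}
A square-integrable random matrix $\mF\in\Sym$ satisfies
\begin{equation}\label{eq:square}
(\E\mF)^2 \psdle \E[\mF^2],
\end{equation}
since the difference equals $\E[(\mF-\E\mF)^2]$. The same holds for conditional
expectations and for finite averages.

\subsection{Two Convex Functionals}

For a random matrix $\mF$, put
\[
\tau[\mF] := \E\ntr\mF,\qquad
\norm{\mF}_q := \big(\tau[\,|\mF|^q\,]\big)^{1/q},\qquad
\norm{\mF}_\infty := \operatorname{ess\,sup}\norm{\mF}.
\]
For $1\le q\le\infty$, these are norms that respect the order of
positive-semidefinite matrices. H\"older's inequality states that
$|\tau[\mF\mG]|\le\norm{\mF}_q\norm{\mG}_{q'}$ when $1/q+1/q'=1$.

For a bounded random matrix $\mF\in\Sym$, put
\[
\Lambda(\mF) := \log\tau[\e^{\mF}].
\]
This functional is monotone, with $\Lambda(\bm 0)=0$ and
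$\Lambda(\mF)\le\norm{\mF}_\infty$. It is also convex. Indeed, after subtracting
multiples of $\Id$, we may suppose that $\Lambda(\mF)=\Lambda(\mG)=0$. Convexity of
the trace exponential then gives $\Lambda(s\mF+(1-s)\mG)\le0$ for $s\in[0,1]$.

\section{Matrix Efron--Stein Inequalities}

\subsection{Setup}\label{sec:setup}

Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, and let $\widetilde Z$ be an
independent copy of $Z$. Write $Z^{(j)}$ for the vector obtained from $Z$ by
substituting $\widetilde Z_j$ for $Z_j$. Given a measurable $\Sym$-valued function
$\mF$ with $\E\norm{\mF(Z)}^2<\infty$, abbreviate $\mF=\mF(Z)$ and
$\mF^{(j)}=\mF(Z^{(j)})$. Its \emph{variance proxy} is
\[
\mV(\mF) := \sum_{j=1}^n \mV_j(\mF),
\quad\text{where}\quad
\mV_j(\mF) := \frac12\,\E\big[(\mF-\mF^{(j)})^2 \,\big|\, Z\big].
\]
Fix one such function $\mH$, and set
\[
\mX := \mH(Z)-\E\mH(Z) \qquad\text{and}\qquad \mV := \mV(\mX).
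\]
Relations between random matrices are understood to hold almost surely.

\subsection{The Polynomial Inequality}

\begin{thm}[Polynomial Moments]\label{thm:poly}
In the setting of Section~\ref{sec:setup}, for $p=1$ and for every real $p\ge3/2$,
\[
\big(\E\norm{\mX}_{S_{2p}}^{2p}\big)^{1/(2p)}
\le \sqrt{2(2p-1)}\,\big(\E\norm{\mV}_{S_p}^p\big)^{1/(2p)}.
\]
\end{thm}

\noindent
For natural numbers $p$, this is \cite[Thm.~4.2]{PMT16}. The remaining exponents
are due to~\cite{HT21}. We prove the theorem in Section~\ref{sec:poly}.

\subsection{The Exponential Inequality}

\begin{thm}[Exponential Moments]\label{thm:exp}
In the setting of Section~\ref{sec:setup}, suppose that $\norm{\mX}$ is bounded.
For $\psi>0$ and $|\theta|\le\sqrt{\psi/2}$,
\[
\log\E\ntr\e^{\theta\mX}
\le \frac{\theta^2/\psi}{1-\theta^2/\psi}\,\log\E\ntr\e^{\psi\mV}.
\]
\end{thm}

\noindent
The logarithm on the right is nonnegative, so this bound implies
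\cite[Thm.~4.3]{PMT16}, in which the denominator is $1-2\theta^2/\psi$.
We prove the theorem in Section~\ref{sec:exp}.

\section{Averaging over a Random Coordinate}\label{sec:avg}

Let $\E_j$ integrate out $Z_j$ while all other variables stay fixed, so that
$\E_j\mF=\E[\mF^{(j)}\mid Z]$. Define
\[
T := \frac1n\sum_{j=1}^n \E_j.
\]
The operators $\E_j$ and $T$ preserve means and the semidefinite order. By Jensen's
inequality, they increase neither $\norm{\cdot}_q$ nor $\Lambda$. This section
contains the three estimates that the two proofs share. Throughout, $\mF$ is a
function as in Section~\ref{sec:setup}.

\subsection{Averaging Shrinks the Variance Proxy}

\begin{lemma}[Contraction]\label{lem:contract}
It holds that $\mV(T\mF)\psdle(1-1/n)\,T\mV(\mF)$.
\end{lemma}

\begin{proof}
When $n=1$, both sides vanish, so let $n\ge2$. Write $D_k\mF:=\mF-\mF^{(k)}$.
We have $D_k\E_k\mF=\bm 0$, and $D_k\E_j\mF=\E_jD_k\mF$ for $j\ne k$.
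Apply~\eqref{eq:square} to the average of the $n-1$ remaining terms, and then to
each $\E_j$:
\[
(D_kT\mF)^2
= \Big(\frac1n\sum_{j\ne k}\E_jD_k\mF\Big)^2
\psdle \frac{n-1}{n^2}\sum_{j\ne k}\E_j\big[(D_k\mF)^2\big].
\]
Integrating over $\widetilde Z_k$ gives
\[
\mV_k(T\mF)\psdle\frac{n-1}{n^2}\sum_{j\ne k}\E_j\mV_k(\mF)
\psdle\Big(1-\frac1n\Big)T\mV_k(\mF),
\]
because the omitted term $\E_k\mV_k(\mF)$ is positive semidefinite. Sum over $k$.
\end{proof}

\subsection{The Effect of One Step}

We need one inequality for deterministic matrices. If $g\in C^1(\R)$ has a convex
derivative, then all $\mA,\mB\in\Sym$ satisfy
\begin{equation}\label{eq:trapezoid}
\tr\big[(\mA-\mB)(g(\mA)-g(\mB))\big]
\le\frac12\tr\big[(\mA-\mB)^2(g'(\mA)+g'(\mB))\big].
\end{equation}
This is the trapezoid rule applied to pairs of eigenvalues; see
Appendix~\ref{app:trace}.

\begin{lemma}[Summation by Parts]\label{lem:parts}
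Suppose either that $g(x)=\e^x$ and $\mF$ is bounded, or that $g(x)=x|x|^{2p-2}$
and $\norm{\mF}_{2p}<\infty$, where $p=1$ or $p\ge3/2$. Then
\[
\tau\big[(\mF-T\mF)\,g(\mF)\big]\le\frac1n\,\tau\big[\mV(\mF)\,g'(\mF)\big].
\]
\end{lemma}

\begin{proof}
In both cases, $g'$ is convex, and H\"older's inequality shows that every term
below is integrable. The pair $(\mF,\mF^{(j)})$ has the same law as
$(\mF^{(j)},\mF)$. Use this symmetry before and after~\eqref{eq:trapezoid}:
\begin{align*}
\tau\big[(\mF-\E_j\mF)\,g(\mF)\big]
&=\tau\big[(\mF-\mF^{(j)})\,g(\mF)\big]\\
&=\tfrac12\,\tau\big[(\mF-\mF^{(j)})(g(\mF)-g(\mF^{(j)}))\big]\\
&\le\tfrac14\,\tau\big[(\mF-\mF^{(j)})^2(g'(\mF)+g'(\mF^{(j)}))\big]\\
&=\tfrac12\,\tau\big[(\mF-\mF^{(j)})^2g'(\mF)\big]
=\tau\big[\mV_j(\mF)\,g'(\mF)\big].
\end{align*}
Average over $j$.
\end{proof}

\subsection{A Crude Moment Bound}

The last estimate depends on $n$. It serves only to establish integrability and
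to show that the iterates converge.

\begin{lemma}[Crude Bound]\label{lem:crude}
If $\E\mF=\bm 0$ and $1\le p\le\infty$, then
$\norm{\mF}_{2p}^2\le2n^2\norm{\mV(\mF)}_p$.
\end{lemma}

\begin{proof}
By~\eqref{eq:square}, we have $(\mF-\E_j\mF)^2\psdle2\mV_j(\mF)\psdle2\mV(\mF)$.
Hence $\norm{\mF-\E_j\mF}_{2p}^2\le2\norm{\mV(\mF)}_p$. Now apply the triangle
inequality to the telescoping sum
$\mF=\sum_{j=1}^n\E_1\cdots\E_{j-1}(\mF-\E_j\mF)$.
\end{proof}

\section{Proof of the Polynomial Inequality}\label{sec:poly}

After we cancel a power of $d$, Theorem~\ref{thm:poly} reads
$\norm{\mX}_{2p}^2\le2(2p-1)\norm{\mV}_p$. We may assume that
$\norm{\mV}_p<\infty$. Lemma~\ref{lem:contract} gives
\begin{equation}\label{eq:decay}
\norm{\mV(T^k\mX)}_p\le(1-1/n)^k\,\norm{\mV}_p\quad\text{for $k\ge0$.}
\end{equation}
By Lemma~\ref{lem:crude}, the numbers $\norm{T^k\mX}_{2p}$ are finite and tend to
zero.

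Let $\mF=T^k\mX$ and $g(x)=x|x|^{2p-2}$. Lemma~\ref{lem:parts} and H\"older's
inequality yield
\begin{align*}
\norm{\mF}_{2p}^{2p}=\tau[\mF\,g(\mF)]
&\le\tau\big[(T\mF)\,g(\mF)\big]
 +\frac{2p-1}{n}\,\tau\big[\mV(\mF)\,|\mF|^{2p-2}\big]\\
&\le\norm{T\mF}_{2p}\norm{\mF}_{2p}^{2p-1}
 +\frac{2p-1}{n}\,\norm{\mV(\mF)}_p\norm{\mF}_{2p}^{2p-2}.
\end{align*}
Divide by $\norm{\mF}_{2p}^{2p-2}$ and use $2xy\le x^2+y^2$ to obtain
\[
\norm{\mF}_{2p}^2-\norm{T\mF}_{2p}^2\le\frac{2(2p-1)}{n}\,\norm{\mV(\mF)}_p.
\]
This bound is also true when $\mF=\bm 0$. Sum over $k\ge0$. The left side
telescopes, and~\eqref{eq:decay} controls the right side:
\[
\norm{\mX}_{2p}^2
\le\frac{2(2p-1)}{n}\sum_{k=0}^\infty\Big(1-\frac1n\Big)^k\norm{\mV}_p
=2(2p-1)\,\norm{\mV}_p.
\]
Theorem~\ref{thm:poly} follows. \qed

\section{Proof of the Exponential Inequality}\label{sec:exp}

Let $\mF$ be bounded. Lemma~\ref{lem:parts} with $g(x)=\e^x$ says that
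$\tau[(T\mF+\mV(\mF)/n-\mF)\,\e^{\mF}]\ge0$. By the tangent
inequality~\eqref{eq:tangent},
\begin{equation}\label{eq:exp-step}
\Lambda(\mF)\le\Lambda\big(T\mF+\mV(\mF)/n\big).
\end{equation}
We shall split the right side by convexity, which rescales $T\mF$ slightly at each
step. The case $\theta=0$ is trivial, so assume that $a:=\theta^2/\psi\in(0,1/2]$.
Set
\[
\eps:=\frac an,\qquad
\kappa:=\frac{1-1/n}{(1-\eps)^2},\qquad
\mW:=\psi\mV,\qquad
\mF_k:=\frac{T^k(\theta\mX)}{(1-\eps)^k}.
\]
Note that $0\le\kappa<1$, because $(1-\eps)^2>1-2\eps\ge1-1/n$. Since
$\mV(\mF_0)=a\mW$, induction with Lemma~\ref{lem:contract} gives
\begin{equation}\label{eq:exp-decay}
\mV(\mF_k)\psdle a\kappa^k\,T^k\mW\quad\text{for $k\ge0$.}
\end{equation}
The matrix $\mW$ is bounded, so Lemma~\ref{lem:crude} with $p=\infty$ shows that
$\Lambda(\mF_k)\le\norm{\mF_k}_\infty\to0$.

Insert~\eqref{eq:exp-decay} into~\eqref{eq:exp-step} to get
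\[
\Lambda(\mF_k)
\le\Lambda\big((1-\eps)\mF_{k+1}+\eps\kappa^k\,T^k\mW\big)
\le(1-\eps)\,\Lambda(\mF_{k+1})+\eps\kappa^k\,\Lambda(\mW).
\]
The second step uses the convexity of $\Lambda$, with the unused weight
$\eps(1-\kappa^k)$ placed on $\bm 0$, together with
$\Lambda(T^k\mW)\le\Lambda(\mW)$. Multiply by $(1-\eps)^k$ and sum over $k\ge0$:
\[
\Lambda(\theta\mX)
\le\eps\sum_{k=0}^\infty\Big(\frac{1-1/n}{1-\eps}\Big)^k\Lambda(\mW)
=\frac{a(1-\eps)}{1-a}\,\Lambda(\mW)
\le\frac{a}{1-a}\,\Lambda(\psi\mV).
\]
Theorem~\ref{thm:exp} follows. \qed

\section{Complements}\label{sec:comp}

\subsection{Example: A Self-Bounded Variance Proxy}

The smaller constant in Theorem~\ref{thm:exp} carries over to tail bounds. The next
result sharpens the denominator $4v+6ct$ in \cite[Cor.~5.1]{PMT16}.

\begin{cor}[Self-Bounded Tails]
In the setting of Section~\ref{sec:setup}, suppose that $\norm{\mX}$ is bounded and
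that $\mV\psdle v\Id+c\mX$ for constants $v,c>0$. For $t>0$,
\[
\mathbb{P}\{\lambda_{\max}(\mX)\ge t\}\le d\exp\Big(\frac{-t^2}{4v+4ct}\Big).
\]
\end{cor}

\begin{proof}
For $0<\theta<1/(2c)$, apply Theorem~\ref{thm:exp} with $\psi=\theta/c$. This gives
$(1-c\theta)\Lambda(\theta\mX)\le v\theta^2+c\theta\Lambda(\theta\mX)$, so
$\Lambda(\theta\mX)\le v\theta^2/(1-2c\theta)$. By Markov's inequality, the
probability is at most $d\exp(-\theta t+\Lambda(\theta\mX))$. Take
$\theta=t/(2v+2ct)$.
\end{proof}

\subsection{Sources of the Ingredients}

The operator $T$ is the transition operator of the Markov chain used
in~\cite{PMT16}. Lemma~\ref{lem:contract} is a discrete-time form of the estimate
$\mV(P_t\mF)\psdle\e^{-t}P_t\mV(\mF)$ that Huang and Tropp~\cite{HT21} obtain for
the associated semigroup $(P_t)$. The symmetrization in Lemma~\ref{lem:parts} is
the usual exchangeable-pair identity~\cite{Cha07,MJCFT14}, and the
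inequality~\eqref{eq:trapezoid} is an instance of the two-matrix mean value trace
inequality of Mackey et al.~\cite[Lem.~3.4]{MJCFT14}.

For scalar Lipschitz functions, it is classical to prove concentration by following
the Laplace transform along a Markov evolution. See
Schmuckenschl\"ager~\cite{Sch98} and Ledoux~\cite[Sec.~2.3]{Led01} for continuous
time, and Ollivier~\cite{Oll09} for discrete time. The factor $a/(1-a)$ is familiar
from the scalar inequalities in~\cite{BG99,BLM03}.

The contribution of this note is the pair of one-step bounds in
Sections~\ref{sec:poly} and~\ref{sec:exp}, together with their iteration. They show
that the two-matrix inequality already suffices for general functions of
independent variables with a random variance proxy.

\appendix
\section{The Trapezoid Rule for Traces}\label{app:trace}

We verify~\eqref{eq:trapezoid} by the argument behind Klein's
inequality~\cite{Petz94}. Diagonalize $\mA=\sum_i a_i\bm u_i\bm u_i^*$ and
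$\mB=\sum_k b_k\bm v_k\bm v_k^*$, and put $w_{ik}:=|\bm u_i^*\bm v_k|^2\ge0$. For any
scalar functions $f$ and $h$,
\[
\tr[f(\mA)\,h(\mB)]=\sum_{i,k}w_{ik}\,f(a_i)\,h(b_k).
\]
Expand the two traces in~\eqref{eq:trapezoid}. By cyclicity, each resulting term has
this form. Therefore,
\begin{align*}
\tr\big[(\mA-\mB)(g(\mA)-g(\mB))\big]
&=\sum_{i,k}w_{ik}\,(a_i-b_k)\big(g(a_i)-g(b_k)\big),\\
\tr\big[(\mA-\mB)^2(g'(\mA)+g'(\mB))\big]
&=\sum_{i,k}w_{ik}\,(a_i-b_k)^2\big(g'(a_i)+g'(b_k)\big).
\end{align*}
The sums can be compared term by term, because the convexity of $g'$ gives
\[
(x-y)(g(x)-g(y))=(x-y)^2\int_0^1g'\big(sx+(1-s)y\big)\,\mathrm{d}s
\le\tfrac12(x-y)^2\big(g'(x)+g'(y)\big)
\]
for all real $x$ and $y$. \qed

\end{document}
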